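\documentclass[aps,pre,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{The inertial range of Eulerian spectral closures based on a
time-ordered fluctuation-dissipation relation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
McComb and Kiyani (arXiv:nlin/0503015) argued, by assuming exponential time
dependences, that the local energy transfer (LET) closure is compatible with the
Kolmogorov spectrum. Here the stationary two-time equations are analysed without
assuming a functional form, and the opposite conclusion is proved. For realizable
solutions whose correlations decay within a turnover time, an integral identity
shows that the extent of any Kolmogorov range is bounded independently of the
viscosity. At infinite Reynolds number, for spectral slopes in a closed
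subinterval of $(1,2)$, the time correlation is shown to tend to Kraichnan's
Bessel function. If in addition each mode has a single time scale, the spectrum
lies between two absolute multiples of $(\varepsilon U)^{1/2}k^{-3/2}$, where $U$
is the rms velocity. When the slope has a limit, the prefactor is given by an
explicit integral. The same results hold for the self-consistent field theory.
Lastly, the memory time of the Markovianized LET closure is found exactly, and
that closure is shown to have no steady state under large-scale stirring.
\end{abstract}

\maketitle

\section{Introduction}

In Ref.~\cite{MK}, McComb and Kiyani used a time-ordered fluctuation-dissipation
relation (FDR) \cite{KM} to derive the response equation of the local energy
transfer (LET) theory. They tested this equation at infinite Reynolds number by
substituting exponential time dependences and equating the two times. As the
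resulting wavenumber integral converges, they concluded that the theory is
compatible with the Kolmogorov (K41) spectrum \cite{K41}. They drew the same
conclusion for a Markovianized version which contains no adjustable constant.

In this paper we replace that test by an analysis of the response equation at
all time separations, and so determine which inertial range the theory actually
has. We first bound the energy flux, uniformly in the viscosity, and find that an
extended K41 range is impossible. We then obtain the time correlation and the
spectrum at infinite Reynolds number. The exponent proves to be $-3/2$. Lastly,
we solve the Markovianized equation for the memory time.

We start with the equations and with a short account of earlier work.

\subsection{The basic equations}

We consider homogeneous, isotropic turbulence, stirred at a rate $\varepsilon$ by
white-noise forces confined to $k<k_0$. The covariance is $C(k;t,t')$, the
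response function is $R(k;t,t')$, and the energy spectrum is
$E=4\pi k^2C(k;t,t)$. At second order in renormalized perturbation theory
\cite{K59,Wyld} one has, for $t>t'$,
\begin{align}
\Big[\frac{\partial}{\partial t}+\nu k^2\Big]C(k;t,t')
=\int d^3j\,L(\mathbf k,\mathbf j)\Big[
&\int^{t'}ds\,R(k;t',s)C(j;t,s)C(l;t,s)\nonumber\\
-&\int^{t}ds\,R(j;t,s)C(k;s,t')C(l;t,s)\Big].
\label{cov}
\end{align}
Here $l=|\mathbf k-\mathbf j|$ and $L=kj(1-\mu^2)(kj-\mu l^2)/l^2$, where $\mu$ is
the cosine of the angle between $\mathbf k$ and $\mathbf j$. The cosine rule gives
\beq
L=\sigma N_l,\qquad \sigma=\frac{1-\mu^2}{2l^2},\qquad
N_l=k^2j^2+(k^2-l^2)(j^2-l^2).
\label{L}
\eeq
We define $N_j$ and $N_k$ by permutation. By the sine rule, $\sigma$ is symmetric
in the three sides of the triad. We note that
\beq
\sigma\le\frac{1}{2\max(k,j,l)^2},\qquad
N_l+N_j=k^2(j^2+l^2)+(j^2-l^2)^2 .
\label{sum}
\eeq
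We use $d^3j=2\pi(jl/k)\,dj\,dl$, and add the contributions of $(j,l)$ and $(l,j)$
before integrating. The symbol $\iint$ without limits will mean $\int dj\,dl$ over
the triangles with $l<j$.

\subsection{Eulerian closures and the Kolmogorov spectrum}

In the direct interaction approximation (DIA), Eq.~(\ref{cov}) is supplemented by
a separate equation for $R$. By retaining only the interactions with the
energy-containing modes, Kraichnan \cite{K59} found for DIA that
\beq
R=\frac{J_1(2Uk\tau)}{Uk\tau},\qquad
E(k)\propto(\varepsilon U)^{1/2}k^{-3/2},\qquad
U^2=\frac23\int_0^\infty E\,dk ,
\label{kraichnan}
\eeq
where $\tau=t-t'$. He later traced the disagreement with K41 to a spurious effect
of sweeping on the energy transfer \cite{K64}, and this led to the Lagrangian
closures \cite{K65,Kaneda}. Kohler and Fuchs \cite{KF} have recently confirmed the
$-3/2$ law by solving the stationary DIA equations numerically. Herring's
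self-consistent field (SCF) theory \cite{Herring} combines the DIA response
equation with the FDR.

The LET theory \cite{M74,M92} was designed to recover K41 within the Eulerian
framework. Its response equation has an additional term, which is held to cancel
the infra-red divergence of DIA. The theory has since been rederived \cite{MY},
and it continues to be described as compatible with K41 \cite{M24,KF}. There have
been grounds for doubt. It is not invariant under random Galilean transformations
\cite{Pandya}, and in two-dimensional computations it behaves much like DIA and
SCF \cite{FD}. However, we know of no analysis which decides the question.

The forms (\ref{kraichnan}) and the sweeping mechanism are Kraichnan's. What is new
here is the proof that they govern the LET equations, with every term retained.

\subsection{The time-ordered FDR in the stationary case}

For a steady state we take the initial time to $-\infty$ and write
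$C(k;t,t')=C_k\,r_k(\tau)$, where $r_k$ is even and $r_k(0)=1$. The time-ordered
FDR states that $R(k;t,t')=r_k(\tau)$ for $\tau\ge0$. On splitting the last
integral in (\ref{cov}) at $s=t'$, we obtain for $\tau>0$
\beq
r_k'(\tau)+\nu k^2r_k(\tau)+\int_0^\tau\gamma_k(\tau-s)\,r_k(s)\,ds
=\lambda h_k(\tau),
\label{resp}
\eeq
with $\lambda=1$ and
\beq
\gamma_k(\tau)=\iint G\,r_j(\tau)r_l(\tau),\qquad
h_k(\tau)=\iint H\int_0^\infty r_k(s)\,r_j(\tau+s)\,r_l(\tau+s)\,ds .
\eeq
The coefficients are
\begin{gather}
G=\frac{2\pi jl\sigma}{k}\,(N_lC_l+N_jC_j),\qquad
H=\frac{2\pi jl\sigma}{k}\,\frac{S_k}{C_k},\label{GH}\\
S_k=N_lC_l(C_j-C_k)+N_jC_j(C_l-C_k).\label{S}
\end{gather}
Equation (\ref{resp}) is the stationary form of the response equation of
Ref.~\cite{MK}, and we call $h_k$ the \emph{LET term}. The choice $\lambda=0$ gives
SCF, and we allow $0\le\lambda\le1$ throughout. In each case the transfer spectrum
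and the triad memory time are
\beq
T(k)=2E(k)h_k(0)=16\pi^2\iint kjl\,\sigma D\,S_k,\qquad
D(k,j,l)=\int_0^\infty r_kr_jr_l\,d\tau .
\label{T}
\eeq

Reference \cite{MK} also proposes a transitivity rule for $R$, and the link
$C(k,t)=R(k;t,s)^2C(k,s)$ between single-time covariances. The system is closed
without these, and we do not impose them. In a steady state the link would force
$r_k\equiv1$, and hence $D=\infty$.

\section{The properties of the stationary equations}

\subsection{The class of solutions}

We compare $E$ with a reference spectrum $\cE$, defined for $k\ge k_0$, such that
\beq
1<n_-\le-\frac{d\ln\cE}{d\ln k}\le n_+<2 .
\label{slope}
\eeq
This includes the exponents $5/3$ and $3/2$, and does not require a power law. We
choose units with $k_0=1$ and $\cE(1)=1$, and take $0\le\nu\le1$. The turnover time
is $t_k=[k^3\cE(k)]^{-1/2}$. Let $A\ge1$ and $p>1$ be constants, and let
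$12\le k_1\le\infty$ mark the upper end of the inertial range. We consider
solutions which satisfy the following conditions.
\begin{enumerate}
\item \emph{Realizability.} $E\ge0$, and each $r_k$ is the Fourier transform of a
symmetric probability measure.
\item \emph{Spectrum.} $\int_0^1E\,dk\le A$; $E+k|E'|\le A\cE$ for $k\ge1$; and
$E\ge\cE/A$ for $1\le k\le k_1$.
\item \emph{Decay.} $|r_k(\tau)|\le A(1+\tau/t_k)^{-p}$ for $k\ge1$ and $\tau\ge0$.
\end{enumerate}
Condition 1 says only that $C$ is a possible covariance. Condition 3 is an upper
bound. It admits the exponentials with the Kolmogorov decay rate used in
Ref.~\cite{MK}, as well as faster or oscillatory decay.

We write $X\lesssim Y$ if $X$ is at most $Y$ times a constant depending only on $A$,
$p$ and $n_\pm$. Such constants never depend on $\nu$ or $k_1$. By (\ref{slope}),
$\cE$ and $t_k$ change by bounded factors over an octave, and for $k\ge1$
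\beq
k^{-2}\le t_k^2\le k^{-1},\qquad
\int_k^\infty\cE\,dl\lesssim k\cE(k),\qquad
\int_0^k lE(l)\,dl\lesssim k^2\cE(k).
\label{elem}
\eeq
Condition 3 gives $\int_0^\infty|r_k|\,d\tau\lesssim t_k$.

By condition 1, any product of the functions $r_k$ is positive definite. The
integral of an integrable positive-definite function is its Fourier transform at
zero frequency, and so is non-negative. Hence
\beq
D(k,j,l)\ge0
\label{Dpos}
\eeq
whenever one of the arguments is at least $1$, whether or not they form a
triangle.

\subsection{The sweeping term and the LET term}
\label{sec:kernel}

Let $2\le k\le k_1$. We write $G=G_0+G_1$, where $G_0$ is the term proportional to
$C_l$ in (\ref{GH}) when $l\le k/2$, and $G_0=0$ when $l>k/2$. There are two cases
to consider.

\textbf{Case 1:} $l\le k/2$. Here $j$ ranges over $|j-k|\le l$, and
\[
k^2j^2\le N_l\le2k^2j^2,\qquad |N_j|\lesssim k^3l,\qquad
|C_j/C_k-1|\lesssim l/k,
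\]
the last by condition 2. If $\alpha$ is the angle between the sides $k$ and $l$,
then $\sigma=\sin^2\alpha/(2j^2)$, so that
\beq
0\le G_0=\frac{N_l\sin^2\alpha}{4kjl}\,E(l)\lesssim\frac{k^2E(l)}{l},\qquad
|G_1|\lesssim\frac{l^2\cE(k)}{k}.
\label{G0}
\eeq
Since $H=G_0(C_j/C_k-1)+G_1(C_l/C_k-1)$, we also have
$|H|\lesssim kE(l)+l^2\cE(k)/k$. The integration over $j$ supplies a factor $2l$.
By (\ref{elem}), the integral of $|G_1|+|H|$ over this region is then
$\lesssim k^3\cE(k)$.

\textbf{Case 2:} $l>k/2$. Now $l<j<l+k$, and we write
\[
N_lC_l+N_jC_j=(N_l+N_j)C_j+N_l(C_l-C_j).
\]
Here $N_l+N_j\lesssim k^2l^2$ by (\ref{sum}), $|N_l|\lesssim kl^3$, and
$|C_l-C_j|\lesssim k\cE(l)/l^3$. As $jl\sigma/k\lesssim1/k$, we find
$|G|\lesssim k\cE(l)$. The same bound holds for
$H+G=(2\pi jl\sigma/k)(N_l+N_j)C_jC_l/C_k$, because $C_l\lesssim C_k$. The
integration over $j$ supplies a factor of at most $k$, and (\ref{elem}) again
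gives $k^3\cE(k)$.

Combining the two cases, we have
\beq
\iint G_0\lesssim k^2,\qquad \iint\big(|G_1|+|H|\big)\lesssim t_k^{-2}.
\label{kernel}
\eeq
It follows from condition 3, and then from (\ref{resp}), that
\beq
|h_k(\tau)|\lesssim t_k^{-1},\qquad
|r_k'(\tau)|\lesssim\nu k^2+k^2\tau+t_k^{-1}.
\label{hbound}
\eeq
Thus the LET term is at most of the order of the local turnover rate.

We need two further properties of $G_0$. First, if $k\ge6$, $2\le l\le3$ and
$|j-k|\le1$, the cosine rule gives $|\cos\alpha|\le3/4$. Hence
\beq
G_0\gtrsim k^2\qquad(2\le l\le3,\ \ |j-k|\le1).
\label{G0low}
\eeq
Second, using $j\,dj=kl\,|d\cos\alpha|$ in (\ref{G0}), we obtain
\beq
\frac1{k^2}\int G_0\,dj
=E(l)\int_{-1}^1\frac{N_l\sin^2\alpha}{4k^2j^2}\,d\cos\alpha
\ \longrightarrow\ \frac23E(l)
\label{G0lim}
\eeq
as $k\to\infty$ at fixed $l$. The left hand side never exceeds this limit.

\subsection{The energy flux}

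Let us order the sides of a triad as $a<b<c<a+b$. Equation (\ref{S}) gives
$S_a+S_b+S_c=0$, and so the flux through wavenumber $K$ has the usual triad form
\cite{K59,K71}
\beq
\Pi(K)=\int_{a<K<b}(-S_a)\,D\,dm+\int_{b<K<c}S_c\,D\,dm,\qquad
dm=16\pi^2abc\,\sigma\,da\,db\,dc .
\label{flux}
\eeq
The stationary energy balance is $\Pi(K)=\varepsilon-2\nu\int_0^Kk^2E\,dk$ for
$K\ge1$.

With $x=a^2$, $y=b^2$, $z=c^2$ and $d=z-y$, we have
\beq
N_a=yz+(y-x)(z-x),\quad N_b=xz-(y-x)d,\quad N_b+N_c=x(y+z)+d^2,
\label{N}
\eeq
and
\begin{align}
-S_a&=(N_b+N_c)C_c(C_a-C_b)+N_bC_a(C_b-C_c),\label{Sa}\\
S_c&=N_aC_a(C_b-C_c)+N_bC_b(C_a-C_c).\label{Sc}
\end{align}
Now $d\le3ab$, so that $N_a\lesssim b^4$, $|N_b|\lesssim ab^3$ and
$N_b+N_c\lesssim a^2b^2$. For $b\ge1$ we also have
$|C_b-C_c|\lesssim a\cE(b)/b^3$. Define $\hat E(a)=1+E(a)$ for $a<1$, and
$\hat E(a)=\cE(a)$ otherwise. Then, for $b\ge1$,
\beq
|S_a|\lesssim\hat E(a)\cE(b),\qquad
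|S_c|\lesssim\frac ba\,\hat E(a)\cE(b),\qquad
dm\lesssim a\,da\,db\,dc .
\label{Sbound}
\eeq
We note also that $\int_0^K a(1+a)\hat E\,da\lesssim K^3\cE(K)$ for $K\ge1$.

\section{Derivation of a bound on the energy flux}
\label{sec:bound}

\subsection{An integral identity for the response equation}

Let $6\le k\le k_1$. We multiply (\ref{resp}) by $r_k(\tau)$ and integrate over
$\tau>0$. Since $\int_0^\infty r_kr_k'\,d\tau=-1/2$, the result is
\beq
\nu k^2\int_0^\infty r_k^2\,d\tau+\iint G\,V
=\frac12+\lambda\int_0^\infty r_kh_k\,d\tau,
\label{identity}
\eeq
where
\beq
V=\frac12\int_0^\infty\!\!\int_0^\infty
r_k(\tau)\,r_k(s)\,r_j(\tau-s)\,r_l(\tau-s)\,ds\,d\tau .
\eeq
All the integrals converge absolutely, and $|V|\lesssim t_k^2$. By (\ref{kernel})
and (\ref{hbound}), the contributions of $G_1$ and $h_k$ are bounded by constants.
The viscous term is non-negative, and so
\beq
\iint G_0\,V\lesssim1 .
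\label{G0V}
\eeq

At this point realizability is essential. We may write
$r_j(\tau)r_l(\tau)=\int e^{i\omega\tau}dP(\omega)$, where $P$ is a probability
measure. The Cauchy--Schwarz inequality then gives
\beq
V=\frac12\int\Big|\int_0^\infty r_k(\tau)e^{i\omega\tau}d\tau\Big|^2dP(\omega)
\ \ge\ \frac12D(k,j,l)^2 .
\eeq
We may therefore restrict (\ref{G0V}) to the region in (\ref{G0low}). A second use
of Cauchy--Schwarz yields
\beq
\int_2^3dl\int_{k-1}^{k+1}dj\,D(k,j,l)\lesssim\frac1k .
\label{Dsweep}
\eeq

\subsection{Extension to the triads which carry the flux}

Equation (\ref{Dsweep}) concerns only triads with one energy-containing member. To
reach the others, we introduce the band integral $r_I(\tau)=\int_Ir_k(\tau)\,dk$.
Take $I=[q,q+1]\subset[6,k_1]$. By (\ref{Dpos}) and (\ref{Dsweep}),
\beq
\int_0^\infty r_I^2\;r_{[2,3]}\,d\tau
=\int_Idk\int_Idj\int_2^3dl\,D\lesssim\frac1q .
\eeq
By (\ref{hbound}) there is a time $\tau_0\gtrsim1$ such that $r_{[2,3]}\ge1/2$ for
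$\tau\le\tau_0$. At later times $r_{[2,3]}\ge-1$, while condition 3 and
(\ref{elem}) give
$\int_{\tau_0}^\infty r_I^2\,d\tau\lesssim t_q^{2p}\le1/q$. It follows that
$\int_0^\infty r_I^2\,d\tau\lesssim1/q$. By the triangle inequality, any interval
$I\subset[B,k_1]$ of integer length $|I|$, with $B\ge6$, satisfies
\beq
\int_0^\infty r_I^2\,d\tau\lesssim\frac{|I|^2}{B}.
\label{band}
\eeq

Next consider, for $B\ge6$ and $0<a\le2B$,
\beq
Y(a,B)=\int_B^{2B}db\int_b^{b+a}dc\,D(a,b,c).
\eeq
Let $w$ be the least integer not less than $a$, so that $w\le3B$. The domain of
integration is covered by the squares $I\times I$ with $I=[B+iw,B+(i+2)w]$ and
integers $0\le i<B/w$. There are at most $4B/w$ of these, and each $I$ lies in
$[B,8B]$. The integral of $D$ over one square is
$\int_0^\infty r_ar_I^2\,d\tau\le\int_0^\infty r_I^2\,d\tau$. Hence (\ref{Dpos}) and
(\ref{band}) give the first of the estimates
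\beq
Y\lesssim1+a\quad(8B\le k_1),\qquad Y\lesssim aBt_B\quad(8B>k_1).
\label{Y}
\eeq
The second follows directly from condition 3.

We now average the flux over an octave, writing
$\overline\Pi(K)=K^{-1}\int_K^{2K}\Pi(K')\,dK'$ with $K\ge12$. In the second term
of (\ref{flux}), a triad contributes only if $K/2<b<2K$. It then does so for a
fraction of the octave which is at most $(c-b)/K\le a/K$, and this compensates the
factor $b/a$ in (\ref{Sbound}). Both terms are therefore covered by
\beq
|\overline\Pi(K)|\lesssim\int_0^{2K}da\,a\hat E(a)\sum_B\cE(B)\,Y(a,B),
\eeq
where $B$ runs through those of $K/2,K,2K,\dots$ with $2B\ge a$. The quantities
$\cE(B)$ and $B\cE(B)t_B=[\cE(B)/B]^{1/2}$ decrease geometrically along this
sequence. We have thus proved the following.

\begin{quote}
\textbf{Result 1.} Under conditions 1--3, for all $K\ge12$,
\beq
|\overline\Pi(K)|\lesssim K^3\cE(K)
\Big\{\cE(K)+\big[\cE(k_1)/k_1\big]^{1/2}\Big\}.
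\label{result1}
\eeq
The last term is absent if $k_1=\infty$.
\end{quote}

To test K41 we put $\cE=\varepsilon^{2/3}k^{-5/3}$, so that $\varepsilon=1$ in our
units. The right hand side of (\ref{result1}) becomes $K^{-1/3}+(K/k_1)^{4/3}$. If
$32\le k_1<\infty$, we may choose $K=k_1^{4/5}$, for which $12\le K\le k_1/2$. In
the original units this gives
\beq
|\overline\Pi(K)|\lesssim\varepsilon\,(k_0/k_1)^{4/15}.
\eeq
If $k_1=\infty$, we let $K\to\infty$ instead. In either case we reach the next
result.

\begin{quote}
\textbf{Result 2.} Suppose that conditions 1--3 hold with the Kolmogorov spectrum
as reference, and that $\Pi\ge\varepsilon/2$ between $k_0$ and $k_1$. Then
$k_1/k_0$ is bounded by a number which depends only on $A$ and $p$, however small
the viscosity.
\end{quote}

\subsection{Comparison with the previous analysis}

The test in Ref.~\cite{MK} is made at $\tau=0$. There the history integral on the
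left of (\ref{resp}) vanishes, and this is the only term which contains the
uncancelled sweeping coefficient $G_0$. What remains is
\beq
r_k'(0^+)=-\nu k^2+\frac{T(k)}{2E(k)}.
\eeq
The cancellation found in Ref.~\cite{MK} is genuine, and it is the one used for $H$
in Case 1 above. However, it establishes only that $T(k)$ converges. Outside the
stirred band the energy balance makes $r_k'(0^+)=0$, in agreement with an exact
relation (see, for instance, Ref.~\cite{KF}). An exponential fitted at $\tau=0$
therefore has zero decay rate. For $\tau>0$ the sweeping term is present, and by
(\ref{hbound}) the LET term is too small to cancel it.

\section{The two-time theory at infinite Reynolds number}

In this section we take $\nu=0$ and $k_1=\infty$, so that $\Pi(K)=\varepsilon>0$
for all $K\ge1$. We suppose that $E$ itself satisfies (\ref{slope}) for $k\ge1$,
and put $\cE=E$. Conditions 1--3 remain in force.

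\subsection{The limiting correlation function}

Define $\rho_k(s)=r_k(s/Uk)$ and $\Gamma_k(s)=\gamma_k(s/Uk)/(Uk)^2$. As
$k\to\infty$ we have $(kt_k)^{-2}=kE(k)\to0$. Equations (\ref{resp}) and
(\ref{hbound}) therefore give
\beq
\rho_k'(s)=-\int_0^s\Gamma_k(s-s')\rho_k(s')\,ds'+o(1),\qquad
|\rho_k'(s)|\lesssim1+s,
\label{scaled}
\eeq
where the $o(1)$ is uniform in $s$. We compare $\rho_k$ with
\beq
J(s)=\frac{J_1(2s)}{s}
=\frac1{2\pi}\int_{-2}^2\sqrt{4-\omega^2}\,e^{i\omega s}\,d\omega .
\label{J}
\eeq
This function satisfies $J'(s)=-\int_0^sJ(s-s')J(s')\,ds'$ with $J(0)=1$
\cite{K59}, and Parseval's theorem gives $\int_0^\infty J^2ds=8/(3\pi)$. Let
\beq
\Delta(s)=\limsup_{k\to\infty}\ \max_{[0,s]}|\rho_k-J|\ \le2 .
\eeq

By (\ref{kernel}), the contribution of $G_1$ to $\Gamma_k$ tends to zero. The rest
of $\Gamma_k$ is the integral of $r_jr_l$ against the positive measure
$G_0\,dj\,dl/(Uk)^2$. By (\ref{G0lim}), the marginal of this measure in $l$ is
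dominated by, and converges to, the probability density $2E(l)/(3U^2)$. Up to an
arbitrarily small error we may thus keep $l$, and hence $|j-k|$, bounded. Then,
uniformly for bounded $s$, we have $r_l(s/Uk)\to1$ for each $l$, and
$r_j(s/Uk)=\rho_j(sj/k)=\rho_j(s)+o(1)$ by (\ref{scaled}). It follows that
\beq
\limsup_{k\to\infty}\ \max_{[0,s]}|\Gamma_k-J|\le\Delta(s).
\eeq
We subtract the equation for $J$ from (\ref{scaled}), integrate, and use
$|\rho_k|\le1$ and $|J|\le1$. Fatou's lemma gives
$\Delta(s)\le2\int_0^ss'\Delta(s')\,ds'$, and so $\Delta\equiv0$ by Gronwall's
inequality.

\begin{quote}
\textbf{Result 3.} As $k\to\infty$, $r_k(s/Uk)\to J_1(2s)/s$, uniformly on bounded
intervals of $s$.
\end{quote}

\subsection{The limiting memory time}

To pass to the limit in $D$ we must exclude a weak but long-lived tail in $r_k$.
Let $\tau_k=\int_0^\infty r_k^2\,d\tau$. For the rest of this section we add one
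condition.
\begin{enumerate}
\item[4.] \emph{Single time scale.} The ratio
$\tau_k^{-1}\int_{M\tau_k}^\infty r_k^2\,d\tau$ tends to zero as $M\to\infty$,
uniformly in $k\ge1$.
\end{enumerate}
This holds for every similarity form $r_k(\tau)=\phi(\omega_k\tau)$ with $\phi$
square integrable, whatever the rates $\omega_k$. It does not prescribe the size
of $\tau_k$, which we now determine.

The function $\rho_k^2$ is the Fourier transform of a probability measure $Q$, and
so
\beq
F(s)\equiv\frac2s\int_0^s\Big(1-\frac{s'}s\Big)\rho_k^2(s')\,ds'
=\int\Big[\frac{\sin(\omega s/2)}{\omega s/2}\Big]^2dQ(\omega).
\eeq
Since $|\sin N\varphi|\le N|\sin\varphi|$, we have $F(Ns)\le F(s)$ for every
positive integer $N$. Given $s_2\ge s_1$, we choose $N$ with
$2s_2\le Ns_1\le3s_2$, and obtain
\beq
\frac1{s_2}\int_0^{s_2}\rho_k^2\,ds\le3F(Ns_1)\le3F(s_1)
\le\frac6{s_1}\int_0^{s_1}\rho_k^2\,ds .
\label{fejer}
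\eeq
Fix $M$ so that the ratio in condition 4 is at most $1/2$, and put $s_1=12M$ and
$s_2=MUk\tau_k$. The first member of (\ref{fejer}) is then at least $1/(2M)$. By
Result 3, and because $8/(3\pi)<1$, the last member is less than $1/(2M)$ for large
$k$. Hence $s_2\ge s_1$ is impossible, and $Uk\tau_k<12$ for large $k$.

Condition 4 now makes the tails of $\int\rho_k^2\,ds$ uniformly small, so that
$\rho_k\to J$ in $L^2(0,\infty)$. In the integral for $D$, two factors converge in
$L^2$, and the third converges pointwise and is bounded. Therefore, as
$K\to\infty$,
\beq
UK\,D(Ka,Kb,Kc)\ \longrightarrow\
D_\infty(a,b,c)=\int_0^\infty J(as)J(bs)J(cs)\,ds .
\label{Dinf}
\eeq
Also $D(a,b,c)\le(\tau_b\tau_c)^{1/2}\lesssim1/b$ for all $a$, when $c\ge b$ and $b$
is large.

By (\ref{J}), $D_\infty/\pi$ is the probability density at zero of
$aX_1+bX_2+cX_3$, where the $X_i$ are independent and have the semicircle
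distribution. Thus $D_\infty=\pi\langle g(cX_3)\rangle$, where $g$ is the density of
$aX_1+bX_2$. The semicircle is a mixture of centred uniform distributions, so $g$
is a mixture of centred trapezoids and does not increase away from the origin.
Hence $D_\infty$ is positive and is a non-increasing function of $c$.

\subsection{The sign of the limiting flux}

Consider any sequence $K\to\infty$. By (\ref{slope}) and the Arzel\`a--Ascoli
theorem, it has a subsequence along which $E(Kq)/E(K)\to e(q)$, locally uniformly
in $q>0$. The limit satisfies $e(1)=1$ and $1\le-d\ln e/d\ln q\le2$. We denote by
$\Phi[e]$ the flux (\ref{flux}) through $K=1$, evaluated with the spectrum $e$ and
the memory time $D_\infty$.

Let $0<\delta<1/2$ and let $K$ be large. In the second term of (\ref{flux}), both
$b$ and $c$ lie within a distance $a$ of $K$. Using (\ref{Sbound}) and
$D\lesssim1/b$, we find that the triads with $a<\delta K$ contribute to either term
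at most a constant times
\[
E(K)\int_0^{\delta K}a^2\hat E\,da\lesssim\delta\,K^3E(K)^2 .
\]
Those with $b>K/\delta$ contribute at most a constant times
$K^3E(K)E(K/\delta)\le\delta K^3E(K)^2$. Dominated convergence applies to the
remaining triads, and so along the subsequence
\beq
\frac{\varepsilon U}{K^3E(K)^2}\ \longrightarrow\ \Phi[e].
\label{limit}
\eeq
The same estimates bound $\Phi[e]$ above by an absolute constant, since
$\int_0^1a^2e\,da\le1$ and $\int_1^\infty e\,db/b\le1$.

A lower bound needs more care, because $N_b$ can be negative and some triads
transfer energy backwards. In the rest of this subsection $C_q=e(q)/(4\pi q^2)$,
and we put $\beta=C_c/C_b$. The limits on the slope of $e$ give
\beq
\frac{C_b}{C_a}\le\frac xy,\qquad \Big(\frac yz\Big)^2\le\beta\le\frac yz .
\label{ratios}
\eeq

\textbf{Case 1:} $b<1<c$. We have $N_a\ge yz$, $N_b\ge-(y-x)d$,
$C_b-C_c\ge C_bd/z$ and $0\le C_a-C_c\le C_a$. Equation (\ref{Sc}) then gives
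\beq
S_c\ge\big[yd-(y-x)d\big]C_aC_b=xd\,C_aC_b>0 .
\eeq
As $e(a)\ge1$ and $e(b)\ge1$, these triads contribute at least a positive absolute
constant to $\Phi[e]$.

\textbf{Case 2:} $a<1<b$. From (\ref{N}), (\ref{Sa}) and (\ref{ratios}),
\begin{align}
\frac{-S_a}{C_aC_b}
&\ge\big[x(y+z)+d^2\big]\beta\,\frac{y-x}{y}+\big[xz-(y-x)d\big](1-\beta)
\nonumber\\
&\ge\frac{y-x}{y}\big[x(z+y\beta)-d(y-z\beta)\big].
\end{align}
In the second line we have reduced the term $xz(1-\beta)$ by the factor
$(y-x)/y$. Now $z+y\beta\ge y$, and $d(y-z\beta)\le yd^2/z\le4y(c-b)^2$. Writing
$c=b+a\xi$, with $0<\xi<1$, we obtain
\beq
-S_a\ge x(y-x)\,C_aC_b\,(1-4\xi^2).
\eeq
Heron's formula for the area of the triad gives
\beq
dm=\frac{2\pi^2a^2}{b}\,(1-\xi^2)\,v\,da\,db\,d\xi,\qquad
v=\frac{(b+c)^2-a^2}{c}.
\eeq
As $c$ goes from $b$ to $a+b$, $v$ increases from $4b-a^2/b$ to $4b$. Thus
$3b\le v\le4b$. The integral of $(1-\xi^2)(1-4\xi^2)$ is $19/60$ over $(0,1/2)$,
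where it is positive, and $-11/60$ over $(1/2,1)$, where it is negative. Let $D_*$
be the value of $D_\infty$ at $\xi=1/2$. Since $D_\infty$ does not increase with
$c$,
\beq
\int_0^1(1-\xi^2)(1-4\xi^2)\,vD_\infty\,d\xi
\ge bD_*\,\frac{3\times19-4\times11}{60}>0 .
\eeq
The net transfer is therefore forward for every pair $(a,b)$.

We conclude that $\Phi[e]$ lies between two positive absolute constants.

\subsection{The inertial-range spectrum}

Every sequence $K\to\infty$ has a subsequence which satisfies (\ref{limit}).
Hence all the limit points of $K^3E(K)^2/(\varepsilon U)$ lie between two positive
absolute constants. Suppose next that the slope $-d\ln E/d\ln k$ tends to a limit
$n$. Then $e(q)=q^{-n}$ for every subsequence, so $K^3E(K)^2$ has a finite
non-zero limit. This requires $n=3/2$.

For that exponent the integrand of (\ref{flux}) is homogeneous of degree $-3$. We
may scale each triad to $c=1$ and integrate over the scale, as in
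Ref.~\cite{K71}. The two terms acquire the weights $\ln(b/a)$ and $\ln(1/b)$, and
can be combined by means of $S_a+S_b+S_c=0$. The outcome may be summarised as
follows.

\begin{quote}
\textbf{Result 4.} Let a stationary solution of the LET or SCF equations with
$\nu=0$ have flux $\varepsilon>0$, and let it satisfy conditions 1--4 with
$\cE=E$. There are absolute constants $f_\pm>0$ such that, for all sufficiently
large $k$,
\beq
f_-(\varepsilon U)^{1/2}k^{-3/2}\le E(k)\le f_+(\varepsilon U)^{1/2}k^{-3/2}.
\eeq
If the spectral slope has a limit, then
$k^{3/2}E(k)\to f(\varepsilon U)^{1/2}$, where
\beq
\frac1{f^2}=\int_{1/2}^1db\int_{1-b}^bda\;ab\,\sigma\,D_\infty(a,b,1)\,
\big[S_a\ln a+S_b\ln b\big].
\eeq
Here $\sigma$, $S_a$ and $S_b$ refer to the triad $(a,b,1)$, with $C_q$ replaced by
$q^{-7/2}$. The integral is finite and positive.
\end{quote}

The parameter $\lambda$ does not appear. The LET term changes neither the exponent
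nor the prefactor.

\section{The single-time Markovianized theory}

With a stirring term $W(k)$ which vanishes for $k\ge k_0$, the Markovianized
equations of Ref.~\cite{MK} take the form
\begin{gather}
\frac{\partial C(k,t)}{\partial t}=W(k)-2\omega(k,t)C(k,t),\qquad
\omega(k,t)=\nu k^2-\frac{T(k,t)}{2E(k,t)},\\
\frac{\partial D}{\partial t}=1-\big[\omega(k,t)+\omega(j,t)+\omega(l,t)\big]D .
\label{Dmark}
\end{gather}
Here $T$ is the triad integral in (\ref{T}), and $D=0$ at $t=0$. For an unstirred
mode with $C>0$, the first equation says that
$\omega=-\frac12\partial_t\ln C$. If $k$, $j$ and $l$ all exceed $k_0$, we can
therefore integrate (\ref{Dmark}) exactly:
\beq
D(k,j,l;t)=\int_0^t
\left[\frac{E(k,t)E(j,t)E(l,t)}{E(k,s)E(j,s)E(l,s)}\right]^{1/2}ds .
\label{Dexact}
\eeq

If the spectrum is steady, (\ref{Dmark}) reduces to $\partial_tD=1$ for these
triads. The closure thus has no steady state with a positive spectrum, at any
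viscosity. More generally, if the three spectral values stay within a factor $A$
of fixed levels for $t\ge t_0$, then $D\ge A^{-3}(t-t_0)$.

Equation (\ref{Dexact}) also applies to free decay. If the three modes follow
$E\propto\varepsilon(s)^{2/3}k^{-5/3}$ for $t/2\le s\le t$, it gives
\beq
D\ge\int_{t/2}^t\frac{\varepsilon(t)}{\varepsilon(s)}\,ds .
\eeq
This lower bound is independent of wavenumber, whereas K41 requires a memory time
of order $\varepsilon^{-1/3}k^{-2/3}$.

\section{Conclusion}

We have shown that the two-time LET theory cannot sustain a Kolmogorov range whose
extent grows without limit with the Reynolds number. Under the stated conditions,
its limiting correlation function and spectrum have the forms which Kraichnan
found for DIA. The Markovianized theory fails for a different reason, namely that
its damping rate vanishes wherever the spectrum is steady and unstirred.

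These results need not conflict with the LET computations which appeared to give
$k^{-5/3}$ \cite{M89}. The two laws differ only by a factor $(k/k_0)^{1/6}$.
Moreover, DIA also appeared closer to $-5/3$ than to $-3/2$ in the early
computations, as recalled in Ref.~\cite{M24}. A stationary calculation of LET over
a range like that of Ref.~\cite{KF} would provide a direct test of Result 4.

Three limitations should be noted. We have not proved that stationary solutions
exist, nor that all solutions are realizable. Condition 4 is an assumption, which
is needed for Result 4 but not for Results 1--3. Also, our statements concern the
closures and say nothing against K41 for the Navier--Stokes equation.

Lastly, the only property of the right hand side of (\ref{resp}) that we have used
is the first bound in (\ref{hbound}). Results 1--4 therefore hold for any closure
which keeps the FDR and the transfer (\ref{T}), and which alters the DIA response
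equation by a term bounded by a fixed multiple of the turnover rate. To recover
K41, a closure of this type must cancel the sweeping term itself at non-zero time
separations, or else change the expression for the memory time.

\end{document}
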